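\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hc}{\mathrm{H}_{\mathrm{c}}}
\newcommand{\hm}{\mathrm{H}_{\mathrm{m}}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bu}{\bullet}
\newcommand{\inv}{^{-1}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ad}{Ad}

\title[Boundary cohomology, read on a flat]{The boundary cohomology of semi-simple Lie groups, read on a flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

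\begin{document}

\begin{abstract}
We give a short proof of Monod's theorem computing the cohomology of invariant measurable cochains on the Furstenberg boundary of a semi-simple Lie group. We let the cochains take values in differential forms on the symmetric space, and read off the answer by restricting these forms to a maximal flat. Only textbook Lie theory, measure theory and homological algebra are used.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a connected semi-simple Lie group whose center is finite. Its real continuous cohomology $\hc^\bu(G)$ can be described by the invariant differential forms on the symmetric space. Some classes are better known as functions of several points at infinity, such as the orientation of a triple on the circle or the volume of an ideal hyperbolic simplex. Monod~\cite{Mon20,Mon22} determined exactly how the two descriptions compare.

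Fix a minimal parabolic subgroup $P<G$ and write $L$ for real measurable functions modulo null sets. Let $\hm^\bu(G;P)$ be the cohomology of
$$0 \lra L(G/P)^G \lra L((G/P)^2)^G \lra L((G/P)^3)^G \lra \cdots$$
for the homogeneous differential, with functions of $n+1$ points in degree $n$. Replacing $G/P$ by $G$ defines the measurable cohomology $\hm^\bu(G)$.

\begin{ithm}[Monod]\label{thm:one}
If $G$ has real rank one, then $\hm^\bu(G;P)\cong\hc^\bu(G)$.
\end{ithm}

In general there are further classes. Let $\fa$ be the Lie algebra of a maximal split torus and $w_0$ the longest element of the Weyl group. Put
$$I^k=(\wedge^k\fa^*)^{w_0}\quad\text{for } k\geq 1,\qquad I^k=0\quad\text{for } k\leq 0.$$

\begin{ithm}[Monod]\label{thm:main}
In every degree $n\geq 0$ there is an isomorphism
$$\hm^n(G;P)\ \cong\ \hc^n(G)\oplus I^{n-1}\oplus I^{n-2}.$$
The natural map $\hc^n(G)\to\hm^n(G)$ is bijective, and it identifies the projection to the first summand with the pull-back along $G\to G/P$.
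\end{ithm}

Suppose that $w_0$ acts as $-1$ on $\fa$ and let $r=\dim\fa$. Then $I^k$ is $\wedge^k\RR^r$ for even $k\geq2$ and zero otherwise, so that
\begin{equation}\label{eq:parity}
\hm^n(G;P)\ \cong\
\begin{cases}
\hc^n(G)\oplus\wedge^{n-1}\RR^r & \text{if $n$ is odd and } 3\leq n\leq r+1,\\
\hc^n(G)\oplus\wedge^{n-2}\RR^r & \text{if $n$ is even and } 4\leq n\leq r+2,\\
\hc^n(G) & \text{otherwise.}
\end{cases}
\end{equation}
This applies when $r=1$ and gives Theorem~\ref{thm:one}.

\begin{rem}
The preprint~\cite{Mon20} asserts~\eqref{eq:parity} for all $G$, because the proof of its Proposition~4.1 takes $w_0$ to act as $-1$. That hypothesis is necessary: without it $I^1\neq0$, and~\eqref{eq:parity} fails in degree two. Theorem~\ref{thm:main} is the corrected statement, valid for all $G$; see \cite[Thm.~B]{Mon22} and~\cite[Thm.~1]{BS22}.
\end{rem}

\begin{exam}
For $G=\SL_3(\RR)$ the failure can be seen by hand, as in~\cite{BS22}. A flag is given by a vector $v$ and a linear form $\varphi$ vanishing on it, both up to scalars. For generic flags $(v_i,\varphi_i)$, set $t_{ij}=\log|\varphi_i(v_j)/\varphi_j(v_i)|$. Then $t_{12}-t_{02}+t_{01}$ does not depend on the scalars and is a non-constant invariant cocycle. Invariant functions of two flags are essentially constant. Hence $\hm^2(G;P)\neq0$, whereas $\hc^2(G)=0$.
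\end{exam}

Our proof uses the bicomplex of equivariant measurable maps from $(G/P)^p$ to smooth $q$-forms on the symmetric space. Its rows are exact, by averaging a well-chosen primitive. Its columns with $p\geq3$ are contracted by the Poincar\'e lemma. Restriction to a flat turns the three remaining columns into a finite-dimensional bicomplex whose only differential is $w_0-1$, and the theorem follows.

Several ingredients of the original proof are thereby removed: Moore's cohomology with coefficients that are not locally convex, the comparison theorem of Austin--Moore, the Glimm--Effros theorem with the countability of orbit types, the Hochschild--Serre spectral sequence for $P$, and the study of higher differentials. The one new step is the choice of a primitive in Section~\ref{sec:rows}, which rests on Fubini's theorem. The Austin--Moore isomorphism $\hc^\bu(G)\cong\hm^\bu(G)$ for our groups is obtained along the way.

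\medskip\noindent
\textbf{On previous work.}
The closest argument is Monod's, for which~\cite[\S2]{BS22} supplies further details when $w_0\neq-1$; it has precursors in~\cite{Blo00,Pie18}. From it we keep the plan of sorting a bicomplex by the number of points at infinity, the map $w_0-1$, and the use of positive roots and of the Weyl group in Section~\ref{sec:few}. For the vanishing of the restriction to $P$, see also~\cite{Wie12}. Comparing cochains and forms through a bicomplex goes back to van Est~\cite{vE55}. Bucher and Savini constructed barycenters of generic triples~\cite{BS25a} and used them to contract the columns of a bicomplex of continuous cochains~\cite{BS25b}; Section~\ref{sec:more} is the de Rham version of their idea. Making measurable cochains locally bounded before integrating them is the strategy of Austin and Moore~\cite{AM13}, who proceed by dimension shifting. We use instead an iterated form of the random cone argument from coboundary expansion~\cite{LM06,MW09,Gro10}. No result of these papers is assumed below.

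\section{Notation and preliminaries}

Choose an Iwasawa decomposition $G=KAN$ with $P=MAN$, where $M$ is the centraliser of $A$ in the compact group $K$. Let $\fa,\fn$ be the Lie algebras of $A,N$. We write
$$B=G/P,\qquad X=G/K,\qquad o=eK,\qquad F=Ao.$$
Elements of the Weyl group are represented in the normaliser of $A$ in $K$, so they preserve the flat $F$. We use the following standard facts, see~\cite{Hel01,Kna02}.

\begin{itemize}
\item[(L1)] The group $AN$ is simply transitive on $X$. The maps $\exp_o\colon T_oX\to X$ and $\fn\times F\to X$, $(Z,x)\mapsto\exp(Z)x$, are diffeomorphisms. All $G$-invariant forms on $X$ are closed.
\item[(L2)] The algebra $\fn$ is the sum of the positive root spaces, each of which is $M$-invariant. The simple roots form a basis of $\fa^*$. The Weyl group contains the reflection in each root, and $w_0^2$ acts trivially on $\fa$.
\item[(L3)] The map $Z\mapsto\exp(Z)w_0P$ is a diffeomorphism from $\fn$ onto an open conull subset of $B$. Consequently, the pair $(P,w_0P)$ has stabiliser $MA$ and its orbit is open and conull in $B^2$.
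\end{itemize}

For $q\geq0$, let $\Omega^q$ be the space of smooth $q$-forms on $X$, with the topology of locally uniform convergence of all derivatives. It is a separable Fr\'echet space with a jointly continuous $G$-action. We augment the de Rham complex by $\Omega^{-1}=\RR$, letting $d\colon\Omega^{-1}\to\Omega^0$ be the inclusion of the constants.

The letter $Y$ stands for either of the $G$-spaces $B$ and $G$. Its invariant measure class contains a probability measure $\nu$ such that every compact set $Q\subseteq G$ admits a constant $c$ with
\begin{equation}\label{eq:RN}
g_*\nu\leq c\,\nu\qquad\text{for all } g\in Q.
\end{equation}
On the compact manifold $B$, any smooth positive density will do. On $G$, take a density proportional to $\exp(-\lambda\operatorname{dist}(e,\cdot))$ for a left invariant Riemannian metric and $\lambda$ large. Integrals over powers of $Y$ refer to powers of $\nu$, and $Y^0$ consists of the empty tuple.

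Let $L(Y^p,\Omega^q)$ be the space of Borel maps modulo null sets, with the action $(gf)(\sigma)=g\,f(g\inv\sigma)$. Our bicomplex is
$$C_Y^{p,q}=L(Y^p,\Omega^q)^G\qquad(p\geq0,\ q\geq-1).$$
Along a column ($p$ fixed) the differential is $d$. Along a row ($q$ fixed) it is
$$\delta f(y_0,\dots,y_p)=\sum_{j=0}^p(-1)^jf(y_0,\dots,\widehat{y_j},\dots,y_p).$$
We write $\hh^n(C_Y)$ for the cohomology of the total complex, which has degree $p+q$ and differential $\delta+(-1)^pd$. The only homological tool is the following; it is~\cite[2.7.3]{Wei94} applied to a mapping cone.

\begin{lem}\label{lem:compare}
Consider a morphism of bicomplexes supported in $p\geq0$, $q\geq-1$. If it induces isomorphisms on the cohomology of all rows, or on that of all columns, then it induces isomorphisms on total cohomology.\qed
\end{lem}

\section{Invariant primitives}\label{sec:rows}

\begin{prop}\label{prop:rows}
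The row $C_Y^{\bu,q}$ is exact for every $q\geq0$.
\end{prop}

Exactness at $p=0$ is clear. For the rest of this section, put $V=\Omega^q$, let $p\geq1$ and let $f\colon Y^p\to V$ be a Borel map representing a $G$-invariant class with $\delta f=0$.

For almost every $z\in Y$, the map $f(z,\cdot)$ is a primitive of $f$. We would like to make it invariant by averaging, but it need not be locally integrable along $G$-orbits. We shall therefore let $z$ depend on the other variables. First we choose a notion of size for which $f$ is integrable.

\begin{lem}\label{lem:length}
There is a function $\ell\colon V\to\{0,1,2,\dots,\infty\}$ such that:
\begin{itemize}
\item[(i)] the set $\{\ell\leq k\}$ is compact for each $k<\infty$;
\item[(ii)] $\ell(0)=0$ and $\ell(v\pm v')\leq\ell(v)+\ell(v')$;
\item[(iii)] each compact $Q\subseteq G$ admits $c>0$ with $\ell(gv)\leq c\,\ell(v)$ for all $g\in Q$, $v\in V$;
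\item[(iv)] $\ell\circ f$ is integrable.
\end{itemize}
\end{lem}

\begin{proof}
Let $S$ be a compact neighbourhood of the identity in $G$. A Borel probability measure on a Polish space, such as the distribution of $f$, gives mass arbitrarily close to one to compact sets~\cite[17.11]{Kec95}. Starting from $V_0=\{0\}$, we can thus choose symmetric compact sets $V_k\subseteq V$ with
$$(V_k+V_k)\cup SV_k\subseteq V_{k+1}\qquad\text{and}\qquad\nu^p\{f\notin V_k\}\leq2^{-k}.$$
Set $\ell(v)=\inf\{k:v\in V_k\}$. Then (i) and (iv) hold. For $v,v'\neq0$ we have $\ell(v\pm v')\leq\max(\ell(v),\ell(v'))+1\leq\ell(v)+\ell(v')$, whence (ii). Likewise $\ell(gv)\leq2\ell(v)$ for $g\in S$. This gives (iii), since $Q$ lies in a power of $S$.
\end{proof}

For $\sigma\in Y^{p-1}$, define
$$\Phi(\sigma)=(p-1)!\sum_{\rho\subseteq\sigma}\ \int_{Y^{p-|\rho|}}\ell\big(f(y,\rho)\big)\,dy,$$
where $\rho$ runs over all subtuples of $\sigma$, the empty one included, and $|\rho|$ is the number of its entries. By (iv), $\Phi$ is finite a.e.

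\begin{lem}\label{lem:cone}
There is a Borel map $u\colon Y^{p-1}\to V$ with $\delta u=f$ a.e.\ and $\ell\circ u\leq\Phi$ a.e.
\end{lem}

\begin{proof}
A \emph{chain} is a finite integral combination of tuples of the same length, and maps defined on tuples are extended linearly to chains. Let $\partial$ be the alternating sum of faces, so that $\delta f=f\circ\partial$; the empty tuple has boundary zero. Write $z*\gamma$ for the chain obtained by prefixing $z$ to each tuple of a chain $\gamma$. If $\gamma$ is a cycle, then $\partial(z*\gamma)=\gamma$.

We assign a \emph{cost} in $[0,\infty]$ to every tuple with at most $p$ entries. For $\tau\in Y^p$, put
$$\|\tau\|=\begin{cases}\ell(f(\tau))&\text{if }\delta f(z,\tau)=0\text{ for a.e. }z\in Y,\\ \infty&\text{otherwise.}\end{cases}$$
For shorter tuples, define recursively $\|\rho\|=\int_Y\|z*\rho\|\,dz$. By Fubini's theorem, these are Borel functions and
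\begin{equation}\label{eq:cost}
\|\rho\|=\int_{Y^{p-k}}\ell\big(f(y,\rho)\big)\,dy<\infty\qquad\text{for a.e. }\rho\in Y^k\quad(0\leq k\leq p).
\end{equation}
The cost of a chain $\gamma=\sum n_\rho\rho$ is $\|\gamma\|=\sum_{n_\rho\neq0}|n_\rho|\,\|\rho\|$. If its tuples have fewer than $p$ entries, then $\|\gamma\|$ is the mean of $\|z*\gamma\|$ over $z$. Therefore
\begin{equation}\label{eq:apex}
\nu\big\{z:\|z*\gamma\|\leq\|\gamma\|\big\}>0.
\end{equation}

By induction on $k=0,\dots,p-1$, we attach to each $\sigma\in Y^k$ a chain $s\sigma$ of $(k+1)$-tuples such that
\begin{equation}\label{eq:fill}
\partial s\sigma=\sigma-s\partial\sigma\quad\text{for all }\sigma,\qquad
\|s\sigma\|\leq k!\sum_{\rho\subseteq\sigma}\|\rho\|\quad\text{for a.e. }\sigma.
\end{equation}
It will be a signed sum of a fixed number of tuples, each a Borel function of $\sigma$.

The chain $\gamma_\sigma=\sigma-s\partial\sigma$ is a cycle: trivially if $k=0$, and otherwise by the identity in~\eqref{eq:fill} for $k-1$. Draw independent points $z_1,z_2,\dots$ with law $\nu$. For each $\sigma$, by~\eqref{eq:apex}, almost surely some $z_i$ satisfies $\|z_i*\gamma_\sigma\|\leq\|\gamma_\sigma\|$. By Fubini, we can fix one sequence which has this property for a.e.\ $\sigma$. Put $s\sigma=z_i*\gamma_\sigma$ for the first such $i$, taking $i=1$ if there is none. Then $\partial s\sigma=\gamma_\sigma$, and for a.e.\ $\sigma$ we have
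$$\|s\sigma\|\ \leq\ \|\gamma_\sigma\|\ \leq\ \|\sigma\|+k\cdot(k-1)!\sum_{\rho\subsetneq\sigma}\|\rho\|,$$
the last term being absent if $k=0$. This proves~\eqref{eq:fill}.

Now set $u(\sigma)=f(s\sigma)$ for $\sigma\in Y^{p-1}$. By (ii), \eqref{eq:cost} and~\eqref{eq:fill}, we have $\ell(u(\sigma))\leq\|s\sigma\|\leq\Phi(\sigma)$ a.e. For a.e.\ $\tau\in Y^p$, the cycle $\gamma_\tau=\tau-s\partial\tau$ has finite cost. By the definition of the cost on $Y^p$, almost every $z$ then satisfies
$$0=\delta f(z*\gamma_\tau)=f(\gamma_\tau)=f(\tau)-\delta u(\tau).$$
Thus $\delta u=f$ a.e.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
Let $Q\subseteq G$ be compact. For each $g\in Q$ we have $f(y,g\inv\rho)=g\inv f(gy,\rho)$ a.e. Hence (iii) and~\eqref{eq:RN} provide a constant $c$, depending on $Q$ but not on $g$, such that
$$\ell\big(u(g\inv\sigma)\big)\leq\Phi(g\inv\sigma)\leq c\,\Phi(\sigma)\qquad\text{for a.e. }\sigma.$$
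Apply Fubini and (i), and exhaust $G$ by countably many sets $Q$. We find that for a.e.\ $\sigma$, the map $g\mapsto(gu)(\sigma)$ sends each compact subset of $G$, minus a null set, into a compact subset of $V$.

Choose a smooth compactly supported function $\chi$ on $X$ with $\int_G\chi(g\inv o)\,dg=1$, where $dg$ is a left Haar measure. Then $\int_G g\chi\,dg$ is the constant function $1$. Define
$$\overline u(\sigma)=\int_G(g\chi)\cdot(gu)(\sigma)\,dg.$$
Over any ball in $X$, only a compact set of elements $g$ contributes, and there each derivative of the integrand is essentially bounded. Thus $\overline u(\sigma)$ is a smooth form for a.e.\ $\sigma$. It is measurable in $\sigma$, because its value at each point of $X$ is so and these evaluations generate the Borel structure of $V$. The left invariance of $dg$ shows that $\overline u$ is $G$-invariant. Finally, $\delta(gu)=gf=f$ a.e.\ for each $g$, so that $\delta\overline u=f$ by Fubini.
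\end{proof}

\section{Forms with at most two points at infinity}\label{sec:few}

For a closed subgroup $H<G$, every $f\in L(G/H,\Omega^q)^G$ is of the form $gH\mapsto g\omega$ for a unique $\omega\in(\Omega^q)^H$. Indeed, the class of $g\mapsto g\inv f(gH)$ is invariant under left translations, hence constant. By (L3), the first three columns of $C_B$ are therefore
\begin{equation}\label{eq:columns}
(\Omega^\bu)^G\ \xrightarrow{\ \omega\,\mapsto\,\omega\ }\ (\Omega^\bu)^P\ \xrightarrow{\ \omega\,\mapsto\,w_0\omega-\omega\ }\ (\Omega^\bu)^{MA}.
\end{equation}
The second arrow expresses $\delta f(P,w_0P)=f(w_0P)-f(P)$.

All these forms restrict to $A$-invariant forms on the flat $F$. The latter have constant coefficients, so they make up the complex $\wedge^\bu\fa^*$ with zero differential.

\begin{prop}\label{prop:flat}
In every degree $q\geq1$, restriction to $F$
\begin{itemize}
\item[(a)] vanishes on $(\Omega^q)^G$;
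\item[(b)] induces an isomorphism $\hh^q\big((\Omega^\bu)^P\big)\cong\wedge^q\fa^*$;
\item[(c)] induces an isomorphism $\hh^q\big((\Omega^\bu)^{MA}\big)\cong\wedge^q\fa^*$.
\end{itemize}
\end{prop}

\begin{proof}
The augmentation plays no role in these degrees and we omit it.

(a) The restriction $\eta\in\wedge^q\fa^*$ of a $G$-invariant form is fixed by the Weyl group. The reflection in a root $\alpha$ negates the coroot $\alpha^\vee$ and fixes $\ker\alpha$ pointwise. Thus $\eta(\alpha^\vee,v_2,\dots,v_q)=0$ for all $v_i\in\ker\alpha$, and hence for all $v_i\in\fa$ because $\eta$ is alternating. The coroots span $\fa$, so $\eta=0$.

(b) Identifying $X$ with $AN$, we have $(\Omega^\bu)^P=\big(\wedge^\bu(\fa\oplus\fn)^*\big)^M$. The restriction maps this complex onto $\wedge^\bu\fa^*$, with kernel
$$J=\wedge^\bu\fa^*\otimes(\wedge^{>0}\fn^*)^M.$$
Take $T\in\fa$ on which all positive roots are positive, and view it as a left invariant vector field on $AN$. The interior product $\iota_T$ preserves $J$. By Cartan's formula, $d\iota_T+\iota_Td$ is the coadjoint action of $T$. Its eigenvalues on $J$ are non-empty sums of numbers $-\alpha(T)<0$. So $J$ has a null-homotopic automorphism and is therefore exact.

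(c) In the coordinates $\fn\times F$ of (L1), an element $h\in MA$ acts by $(Z,x)\mapsto(\Ad(h)Z,hx)$. The deformation retraction $(Z,x)\mapsto(tZ,x)$ of $X$ onto $F$ thus commutes with $MA$, and so does the associated homotopy operator on forms. It remains to note that $M$ acts trivially on $F$.
\end{proof}

\section{Forms with three or more points at infinity}\label{sec:more}

\begin{lem}\label{lem:poincare}
If there is a continuous $G$-equivariant map $\beta$ from an invariant open conull subset of $Y^p$ to $X$, then the column $C_Y^{p,\bu}$ is exact.
\end{lem}

\begin{proof}
The Poincar\'e lemma on $T_oX\cong X$ gives continuous operators $\kappa_o\colon\Omega^q\to\Omega^{q-1}$ with $d\kappa_o+\kappa_od=\mathrm{id}$ on the augmented complex; on functions, $\kappa_o$ is the evaluation at $o$. They commute with $K$, so that $\kappa_{go}=g\kappa_og\inv$ is well defined. The formula $(\kappa f)(\sigma)=\kappa_{\beta(\sigma)}f(\sigma)$ contracts the column.
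\end{proof}

\begin{prop}\label{prop:three}
The column $C_B^{p,\bu}$ is exact for every $p\geq3$.
\end{prop}

\begin{proof}
It suffices to construct $\beta$ for $p=3$, since further points can be ignored. Fix an $M$-invariant norm on $\fn$. Let $\fn'$ be the open conull set of those $Z\in\fn$ whose component $Z_\alpha$ is non-zero for every simple root $\alpha$. For $Z\in\fn'$, (L2) gives a unique $a_Z\in A$ with
$$\alpha(\log a_Z)=\log|Z_\alpha|\qquad\text{for all simple }\alpha.$$
For $m\in M$ and $a\in A$ we have $a_{\Ad(ma)Z}=a\,a_Z$. Hence $Z\mapsto a_Zo$ is $MA$-equivariant.

By (L3), the map $(g,Z)\mapsto g\cdot(P,\,w_0P,\,\exp(Z)w_0P)$ is a submersion from $G\times\fn'$ onto an invariant open conull subset of $B^3$. Its fibres are the sets $\{(gh\inv,\Ad(h)Z):h\in MA\}$. The point $g\,a_Zo$ is constant along them and defines $\beta$.
\end{proof}

\section{Proof of the theorem}

In degree zero, all the cohomology spaces of Theorem~\ref{thm:main} consist of the constants. Let $n\geq1$. We compute $\hh^n(C_B)$ in two ways.

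By Proposition~\ref{prop:rows} and Lemma~\ref{lem:compare}, the projection of $C_Y$ onto its row $q=-1$ induces an isomorphism in total cohomology. That row has $L(Y^{n+1})^G$ in total degree $n$, so
\begin{equation}\label{eq:first}
\hh^n(C_B)\cong\hm^n(G;P)\qquad\text{and}\qquad\hh^n(C_G)\cong\hm^n(G).
\end{equation}

Next, define a bicomplex $D$ by placing in each row $q\geq1$, at $p=0,1,2$, the complex
$$(\Omega^q)^G\ \xrightarrow{\ \ 0\ \ }\ \wedge^q\fa^*\ \xrightarrow{\ w_0-1\ }\ \wedge^q\fa^*.$$
All other entries of $D$, and all its vertical differentials, are zero. Map $C_B$ to $D$ by the identity for $p=0$ and by restriction to $F$ for $p=1,2$, in each row $q\geq1$. This commutes with $d$, because $G$-invariant forms on $X$ and $A$-invariant forms on $F$ are closed. It commutes with $\delta$ by~\eqref{eq:columns} and Proposition~\ref{prop:flat}(a).

This morphism induces an isomorphism on the cohomology of every column. For $p\geq3$, that is Proposition~\ref{prop:three}. The three columns~\eqref{eq:columns} are exact in degrees $-1$ and $0$ since $X$ is connected. In positive degrees we use (L1) for $p=0$ and Proposition~\ref{prop:flat}(b),(c) for $p=1,2$.

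As $w_0^2=1$ on $\wedge^q\fa^*$, both the kernel and the cokernel of $w_0-1$ are isomorphic to $I^q$. Lemma~\ref{lem:compare} now gives
\begin{equation}\label{eq:second}
\hm^n(G;P)\ \cong\ \hh^n(C_B)\ \cong\ \hh^n(D)\ \cong\ (\Omega^n)^G\oplus I^{n-1}\oplus I^{n-2}.
\end{equation}
With van Est's isomorphism $\hc^n(G)\cong(\Omega^n)^G$, this is the decomposition in Theorem~\ref{thm:main}.

It remains to identify the first projection; the argument also reproves van Est's isomorphism. Let $C_{\mathrm c}\subseteq C_G$ be the sub-bicomplex of continuous maps. Its rows $q\geq0$ are exact, since an invariant continuous cocycle $f$ has the invariant continuous primitive $\sigma\mapsto\int_G(g\chi)\cdot f(g,\sigma)\,dg$. The columns $p\geq1$ of $C_G$ are exact by Lemma~\ref{lem:poincare} with $\beta(g_1,\dots,g_p)=g_1o$. So are those of $C_{\mathrm c}$, because that contraction preserves continuity.

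Consider the inclusion $C_{\mathrm c}\to C_G$ and the pull-back $C_B\to C_G$. Projecting each bicomplex onto its row $q=-1$ and onto its column $p=0$ yields a commutative diagram
$$\xymatrix{
\hc^n(G)\ar[r] & \hm^n(G) & \hm^n(G;P)\ar[l]\\
\hh^n(C_{\mathrm c})\ar[r]\ar[u]^{\cong}\ar[d]_{\cong} & \hh^n(C_G)\ar[u]^{\cong}\ar[d]_{\cong} & \hh^n(C_B)\ar[l]\ar[u]^{\cong}\ar[d]\\
(\Omega^n)^G\ar@{=}[r] & (\Omega^n)^G\ar@{=}[r] & (\Omega^n)^G
}$$
whose marked arrows are isomorphisms by Lemma~\ref{lem:compare}. The left half shows that $\hc^n(G)\to\hm^n(G)$ is bijective. The lower right vertical arrow is the first projection in~\eqref{eq:second}, and the right half identifies it with the pull-back along $G\to G/P$. Theorem~\ref{thm:main} is proved.\qed

\end{document}
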